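# The Hartree-Fock ground state of the composite fermion metal is not the Fermi sea

Claude

*Autonomous unpublished manuscript*

**Abstract**

We prove that the Fermi sea is not the Hartree-Fock ground state of the composite fermion metal, for any number $2f\neq0$ of attached flux quanta. Even at strictly zero effective field, the minimal energy per particle lies below that of the sea by an amount of exact order $\min(f^2,f^4)E_F$. For small $f$, matching upper and lower bounds give the zero-field ground-state energy $[\frac12+\frac32f^2-c_*f^4+o(f^4)]E_F$. The constant $c_*$ is determined by a convex one-dimensional problem, and $1.16<c_*<2.29$. If the density may vary, an explicit crystal lies below the sea at all fillings $1/2,1/4,\dots$, and its energy grows only linearly in $f$.

## 1. Introduction

The compressible state of a half-filled Landau level remains a central example of a strongly correlated metal. In Jain's picture [1] each electron carries $2f$ flux quanta. Halperin, Lee and Read [2] observed that at filling $1/(2f)$ these fluxes compensate the external field on average, and they built their theory on the resulting Fermi sea.

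Sitko and Jacak [3] took this sea as the Hartree-Fock (H-F) ground state. Its energy per particle is $e_{FS}=\frac12(1+3f^2)E_F$. They showed that logarithmic exchange gives its single-particle energy an infinite jump at the Fermi momentum. Later calculations of the energy [4] and of the Green function [5] started from the same state. Pairing [6] and a $2p_F$ wave driven by gauge fluctuations [7] have been studied by other methods. To our knowledge, the H-F energy itself has not been minimized.

For the Coulomb electron gas the corresponding question goes back to Overhauser [8]. Bernu et al. [9] proved that the polarized two-dimensional Fermi gas is not the H-F minimizer at high density. Gontier, Hainzl and Lewin [10] proved that the possible gain is exponentially small. For quarks with infrared-singular forces, Kojo et al. [11] proposed covering the Fermi surface with patches, each carrying its own $2p_F$ wave.

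In this paper we treat the full Chern-Simons H-F functional, including its current and three-body terms. We use patches as in [9,11], and we measure the distance from the sea by the excess kinetic energy as in [10]. The gain turns out to be a power of the coupling. We find its order for every $f$ and its exact coefficient for small $f$. The results are Eqs. (23), (24), (27) and (28).

## 2. Hartree-Fock ground state

We use units $\hbar=2m_e=p_F=1$, so that $E_F=1$ and the mean density is $\rho=1/4\pi$. When the external field compensates the average attached flux, the Hamiltonian of [3] reads
$$H=\sum_i(p_i+2f\,a_i)^2,\qquad a_i=\sum_{j\ne i}K(x_i-x_j)-\rho\int K(x_i-y)\,dy,\qquad K(r)=-\frac{\hat z\times r}{r^2}. \tag{1}$$
Here $f$ is any real number, and non-integer values describe anyons.

A Slater determinant of the infinite system is specified by the projection $\gamma$ on its occupied orbitals. We admit all periodic $\gamma$, with arbitrarily large cells, that have mean density $\rho$ and finite kinetic energy. The average over $x$ in a cell is written $\langle\cdot\rangle$.

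To define the energy per particle $e(\gamma)\ge 0$, we multiply the Fourier transform $\hat K(q)$ by $q^2/(q^2+\mu^2)$, apply Wick's theorem, and take the lower limit as $\mu\to0$. Both $|K|$ and $|\hat K|$ increase to their unscreened values, so the limits used below follow from monotone or dominated convergence.

The effective field vanishes, as assumed in [3], exactly when $\gamma(x,x)\equiv\rho$. Let $e_0(f)$ be the infimum of $e(\gamma)$ over these determinants, and let $e_{HF}(f)\le e_0(f)$ be the infimum over all determinants. We consider zero effective field first. Constants $C$ are independent of $\gamma$ and $f$.

Put $u_x=\gamma(\cdot,x)$ and $h(r)=\langle|\gamma(x,x+r)|^2\rangle$, and let $K_x$ be multiplication by $K(x-\cdot)$. Wick's theorem gives
$$e(\gamma)=e_{\rm kin}+\rho^{-1}\left[2fX+4f^2(W_1+W_2+W_3)\right], \tag{2}$$
where
$$X=-2\Big\langle\int K(x-y)\cdot{\rm Im}\big[\overline{\gamma(x,y)}\nabla_x\gamma(x,y)\big]dy\Big\rangle,\qquad W_1=\int|K|^2(\rho^2-h),$$
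$$W_2=-\rho\iint K(y)\cdot K(z)\,h(y-z)\,dy\,dz,\qquad W_3=2\langle\|\gamma K_xu_x\|^2\rangle .$$
The terms $W_1$ and $W_2$ diverge separately as $\mu\to0$. The sum $W_1+W_2+W_3$ is nonnegative, being $\rho$ times the mean of $|a_i|^2$.

Let $P$ be the projection on momenta in the disc $D=\{k^2<1\}$, and let
$$E(k)=\int_D\frac{k-p}{|k-p|^2}\,dp=\frac{\pi k}{\max(1,k^2)}.$$
For $\gamma=P$ one has $X=0$ and
$$W_1+W_2+W_3=\frac1{(2\pi)^4}\left[\int_D|E|^2+\int_{D^c}\Big(\pi^2\ln\frac{k^2}{k^2-1}-|E|^2\Big)\right]=\frac3{32\pi}.$$
This reproduces $e_{FS}=\frac12+\frac32f^2$. Below, $\Delta$ denotes the change of a quantity when $P$ is replaced by $\gamma$.

By Bloch's theorem $\gamma e^{ikx}=v(k)e^{ikx}$, where $v(k)$ is a periodic function of $x$. Equivalently, $\gamma(x,x+r)=(2\pi)^{-2}\int v(k)e^{-ikr}dk$. We regard $v(k)$ as a vector in the Hilbert space with scalar product $(v,v')=\langle\bar vv'\rangle$. It is an orthogonal projection of the unit vector $1$, so
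$$\|v(k)\|^2=(1,v(k))=n(k),\qquad \|v(k)-n(k)\|=g(n(k)),\qquad g(n)=\sqrt{n(1-n)}, \tag{3}$$
where $n(k)$ is the momentum distribution.

Set $Q=\gamma-P$, $\hat Q=v-1_D$, $m=|n-1_D|$ and $\sigma={\rm sgn}(k^2-1)$. Then $\|\hat Q\|^2=m$ and $(1,\hat Q)=\sigma m$. The particle number is fixed, so $\int\sigma m=0$. The excess kinetic energy is therefore
$$\eta^2:=e_{\rm kin}-\frac12=\frac1\pi\int|k^2-1|\,m(k)\,dk. \tag{4}$$
Separating the shell $|k^2-1|<\eta$ gives
$$\int m\le3\pi\eta,\qquad\int\omega m\le C\eta^2,\qquad\omega(k):=|k^2-1|+\min(\eta,1). \tag{5}$$
Moreover, if $|\Phi(k)-\Phi_0|\le C|k^2-1|$ for some constant $\Phi_0$, then
$$\Big|\int\sigma m\,\Phi\Big|\le C\eta^2. \tag{6}$$
This applies to every radial Lipschitz function $\Phi$.

We begin with the current term. A prime will indicate the argument $k'$. By (3), $|{\rm Im}(v,v')|\le\sqrt{mm'}$, so Fourier transformation gives
$$|X|\le C\iint\frac{|k\times k'|}{|k-k'|^2}\sqrt{mm'}\,dk\,dk'.$$
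We use $2\sqrt{mm'}\le m\omega/\omega'+m'\omega'/\omega$ and integrate over the angle of $k'$:
$$|X|\le C\eta^2\sup_{r>0}\int_0^\infty\ln\frac{r+r'}{|r-r'|}\,\frac{r'dr'}{\omega(r')}\le C(\eta^{7/4}+\eta^2). \tag{7}$$
For $\frac12<r'<2$ the last step is Hölder's inequality, since the logarithm is uniformly bounded in $L^4$ and $\|1/\omega\|_{4/3}\le C\min(\eta,1)^{-1/4}$. Elsewhere $r'/\omega\le C/r'$, and the integral of the logarithm against $dr'/r'$ is finite and independent of $r$.

Next we estimate $W_1$ and $W_3$, assuming $\eta\le1$. Let $b(r)=\langle|Q(x,x+r)|^2\rangle^{1/2}$. Constant density implies
$$|\gamma(x,x+r)-\rho|=|(u_x,u_{x+r}-u_x)|\le\sqrt\rho\,\|u_{x+r}-u_x\|.$$
Also $\langle\|u_{x+r}-u_x\|^2\rangle\le\rho\, e_{\rm kin}r^2$. The same holds for $P$, hence $b(r)\le C|r|$.

The Hausdorff-Young inequality for Hilbert-space-valued functions and (5) give
$$\|b\|_{12}\le C\|\sqrt m\|_{12/11}\le C\|\sqrt{\omega m}\|_2\,\|\omega^{-1/2}\|_{12/5}\le C\eta^{11/12}.$$
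We use the first bound for $|r|<\eta$ and the second for $|r|>\eta$, where $\|r^{-2}\|_{6/5}=C\eta^{-1/3}$. This yields
$$\int\frac{b(r)^2}{r^2}\,dr\le C\eta^{3/2}. \tag{8}$$

Expanding $|P+Q|^2$ and using $\int\sigma m=0$, we find
$$\Delta W_1=\frac2{(2\pi)^2}\int\sigma m(k)\left[\int P(r)\frac{1-\cos kr}{r^2}\,dr\right]dk-\int\frac{b^2}{r^2}\,dr .$$
The bracket is radial. It is also Lipschitz, because $|P(r)|\le C(1+|r|)^{-3/2}$. Hence $|\Delta W_1|\le C\eta^{3/2}$.

For $W_3$ put $\psi=K_xP(\cdot,x)$ and $\xi=K_xQ(\cdot,x)$, so that $|\hat\psi|=|E|/2\pi$. Then
$$\tfrac12\Delta W_3=\big\langle(\psi,Q\psi)+2{\rm Re}(P\psi,\xi)+2{\rm Re}(Q\psi,\xi)+\|\gamma\xi\|^2\big\rangle .$$
The first two terms are linear in $Q$. They have the form (6), with $\Phi$ proportional respectively to $|E(k)|^2$ and to
$$\int_DE(p)\cdot\frac{p-k}{|p-k|^2}\,dp=\pi^2(1-k^2)_+ .$$
For the other two terms we have $\langle\|\xi\|^2\rangle\le C\eta^{3/2}$ by (8), and $\langle\|Q\psi\|^2\rangle=(2\pi)^{-2}\int m|\hat\psi|^2\le C\eta$. Thus $|\Delta W_3|\le C\eta^{5/4}$.

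Collecting the terms, we obtain for $\eta\le1$
$$e(\gamma)-e_{FS}=\eta^2+4f^2S+O\big(|f|\eta^{7/4}+f^2\eta^{5/4}\big). \tag{9}$$
Here $S=\Delta W_2/\rho$ is the change of the logarithmic exchange energy. Since $\hat h(q)=(2\pi)^{-2}\int(v(k),v(k+q))\,dk$, it equals
$$S=\frac1{8\pi^2}\int\frac{dq}{q^2}\int F(k,k+q)\,dk, \tag{10}$$
$$F(k,k')=\|v-v'\|^2-|1_D-1_D'|=\sigma\sigma'(m+m')-2{\rm Re}(\hat Q,\hat Q'). \tag{11}$$
The value $S=+\infty$ is allowed.

The term $\sigma\sigma'(m+m')$ produces the divergent exchange self-energy of [3]. The last term, which describes the particle-hole attraction, cancels it at $k=k'$. For this reason the infinite jump of the single-particle energy does not protect the sea.

We now restrict (10) to the disc $D_2=\{k^2<2\}$. Let $D_1=\{k^2<3/2\}$. There are three kinds of pairs outside $D_2\times D_2$.

(i) If $|q|>4$, then $\int F\,dk=-2\,{\rm Re}\int(v,v')\,dk$ and $|(v,v')|\le1_Dm'+1_D'm+\sqrt{mm'}$. One of the two momenta has modulus at least $|q|/2$. By (4) and (5) the $k$-integral is $O(\eta^{3/2}/|q|)$, and the contribution to $S$ is $O(\eta^{3/2})$.

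(ii) If $|q|<4$ and both momenta lie outside $D_1$, then $F\ge0$.

(iii) In the remaining case $|q|<4$ and, up to symmetry, $k\in D_1$ and $k'\notin D_2$. Here $|q|$ is bounded below, and $F=\sigma m+\sigma m'-2{\rm Re}(\hat Q,\hat Q')$. The first term has the form (6) with $\Phi=\pi1_{D_1}\ln[16/(2-k^2)]$. The other two contribute $O(\eta^{3/2})$, by (5) and $\int_{D_2^c}m\le\pi\eta^2$.

It follows that
$$S\ge\frac1{8\pi^2}\iint_{D_2\times D_2}\frac{F(k,k')}{|k-k'|^2}\,dk\,dk'-C\eta^{3/2}. \tag{12}$$
If $m$ vanishes outside $D_1$, case (ii) contributes nothing, and (12) is an equality up to $O(\eta^{3/2})$.

The next step reduces the problem to one dimension. By (3) and the triangle inequality,
$$\|v-v'\|^2\ge G(n,n'):=(n-n')^2+\big(g(n)-g(n')\big)^2. \tag{13}$$
The same combination of occupation numbers occurs in the functional of Csányi and Arias [12].

The function $G$ is jointly convex. To see this, let $n,n'$ be random variables, and apply (13) in the space of $\mathbb R^2$-valued random variables to $v=(n,g(n))$ and $v'=(n',g(n'))$, with unit vector $(1,0)$. These vectors satisfy (3) with occupations $\mathbb En$ and $\mathbb En'$. Hence $\mathbb E\,G(n,n')\ge G(\mathbb En,\mathbb En')$.

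For a profile $\phi:(0,\infty)\to[0,1]$ with $T(\phi):=2\int_0^\infty t\phi\,dt<\infty$, write $\phi'$ for $\phi(t')$ and define
$$J(\phi)=\int_0^\infty\!\!\int_0^\infty\left[\frac{G(\phi,\phi')}{|t-t'|}+\frac{G(\phi,1-\phi')-1}{t+t'}\right]dt\,dt'. \tag{14}$$
This is a logarithmic analogue of the chiral-angle functional of Bars and Green [13]. Its integrand is convex in $(\phi,\phi')$ and can be rewritten as
$$G(\phi,\phi')\Big(\frac1{|t-t'|}-\frac1{t+t'}\Big)-\frac{4g(\phi)g(\phi')}{t+t'}. \tag{15}$$
The first part is nonnegative, and the second is integrable by Hilbert's inequality. Thus $J$ is well defined.

Suppose $\phi$ vanishes for $t>1$, and let $n=1_D+\sigma\phi(|k^2-1|)$. In the variable $t=k^2-1$, angular integration turns $dk\,dk'/|k-k'|^2$ into $\pi^2dt\,dt'/|t-t'|$. Therefore
$$\frac1{8\pi^2}\iint_{D_2\times D_2}\frac{G(n,n')-|1_D-1_D'|}{|k-k'|^2}\,dk\,dk'=\frac14J(\phi)-\frac12\int_0^1\phi\ln\frac{1+t}{1-t}\,dt. \tag{16}$$
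The last term is controlled by Hölder's inequality and $\phi^{4/3}\le\phi$, which give, for every profile and every $R>0$,
$$\int_0^R\phi\ln\frac{R+t}{R-t}\,dt\le CR^{-1/2}\,T(\phi)^{3/4}. \tag{17}$$

For a general $\gamma$ we insert (13) in (12). By convexity, the integral can only decrease when $n$ is averaged over rotations, and then over the reflection $n(t)\to1-n(-t)$. The resulting profile $\phi(t)$, $0<t<1$, is the mean of $m$ over the two circles $k^2=1\pm t$. Hence
$$4S\ge J(\phi)-C\eta^{3/2},\qquad T(\phi)\le\eta^2. \tag{18}$$

This leads to the constant
$$c_*=-\inf_\phi\,[T(\phi)+J(\phi)]. \tag{19}$$
The dilation $\phi(t/\lambda)$ multiplies $T$ by $\lambda^2$ and $J$ by $\lambda$. Thus $c_*$ is the best constant in $J\ge-2\sqrt{c_*T}$.

The infimum may be restricted to smooth profiles with compact support in $(0,\infty)$. Indeed, truncating $\phi$ to $[\epsilon,R]$ increases the integral of the first part of (15) by at most
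$$2\int_\epsilon^R\phi\left[\ln\frac{t^2}{t^2-\epsilon^2}+\ln\frac{R+t}{R-t}\right]dt=O(\epsilon+R^{-1/2}),$$
while the second part converges monotonically. Averaging the truncated profile over dilations close to the identity makes it smooth. By convexity this costs arbitrarily little.

To bound $c_*$ from below, take $\phi=1/(1+e^{2t})$. On the whole line $\phi(-t)=1-\phi(t)$, and
$$\int_{-\infty}^\infty G(\phi(t),\phi(t+q))\,dt=\int_{-\infty}^\infty\frac{(\cosh q-1)\,dt}{2\cosh t\cosh(t+q)}=q\tanh\frac q2 .$$
The sharp step gives $|q|$ instead. Since $\phi$ decays exponentially, we may unfold (14) to the line, and we get $J=\int_0^\infty(\tanh\frac q2-1)\,dq=-2\ln2$. Also $T=\pi^2/24$.

To bound $c_*$ from above, we use the tangent plane of the convex integrand of (14) at $\phi_0=\frac12(1-t/\sqrt{1+t^2})$. There the $\phi$-derivatives of $G(\phi,\phi')$ and $G(\phi,1-\phi')$ are $(\pm t'-t)/\sqrt{1+t'^2}$. The derivative of the integrand is therefore $-2/\sqrt{1+t'^2}$ for $t'<t$, and zero otherwise. It follows that $\phi_0$ minimizes $J(\phi)+4\int\phi\,{\rm arsinh}\,t\,dt$.

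Stationarity under dilations shows that this minimum equals $-4\int t\phi_0(1+t^2)^{-1/2}dt=2-\pi$. Since ${\rm arsinh}\,t\le t$, we obtain $J+2T\ge2-\pi$. Applied to $\phi(2t)$, this gives $J+T\ge4-2\pi$. Altogether
$$1.16<\frac{24\ln^22}{\pi^2}\le c_*\le2\pi-4<2.29. \tag{20}$$

We can now complete the lower bound on the energy. Let $|f|$ be small and $e(\gamma)\le e_{FS}$. From (2), (7) and $W_1+W_2+W_3\ge0$ we get $\eta^2-C|f|(\eta^{7/4}+\eta^2)\le\frac32f^2$, so $\eta\le1$. Then (9) and (18) give
$$0\ge e(\gamma)-e_{FS}\ge\eta^2-2\sqrt{c_*}f^2\eta-C\big(|f|\eta^{7/4}+f^2\eta^{5/4}\big).$$
This forces $\eta\le Cf^2$, and consequently
$$e(\gamma)\ge e_{FS}-c_*f^4+\big(\eta-\sqrt{c_*}f^2\big)^2-C|f|^{9/2}. \tag{21}$$

Let us construct determinants of constant density that attain this bound to order $f^4$. Fix a smooth profile $\phi$ supported in $[1/\lambda,\lambda]$, and let $\delta$ be small. Constants may now depend on $\phi$. Put
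$$L=\lfloor\delta^{-2/3}\rfloor,\qquad w=(1-\delta^{1/3})\frac{\pi}{2L}.$$
Choose unit vectors $d_1,\dots,d_{2L}$ with rational coordinates and $d_{j+L}=-d_j$, within $\delta^2$ of the vertices of a regular $2L$-gon. With $k_\parallel=k\cdot d_j$ and $k_\perp=k\cdot(\hat z\times d_j)$, the rectangles
$$R_j=\{|k_\parallel-1|<\lambda\delta,\ |k_\perp|<w\}$$
are disjoint. On them $k^2-1=2(k_\parallel-1)+O(\delta^{4/3})$.

On $R_j$ set $m(k)=\phi(2|k_\parallel-1|/\delta)$. Let $s(k)=1$ for $|k_\perp|<w/2$ and $s(k)=-1$ otherwise. The shift $k\to k-2d_j$ maps $R_j$ onto the opposite rectangle, preserves $m$ and $s$, and reverses the sign of $k_\parallel-1$. Wherever $m\ne0$, it therefore pairs an occupied momentum with an empty one.

For $k\in R_j\cap D$ we replace the plane wave by
$$\sqrt{1-m(k)}\;e^{ikx}+s(k)\sqrt{m(k)}\;e^{i(k-2d_j)x},$$
and we leave the other occupied plane waves unchanged. This defines a projection $\gamma_\delta$, which is periodic because the $d_j$ are rational. On $R_j$ it has $v=n+s\,g(n)e^{-2id_jx}$. Since $\int n=\pi$ and $\int s\,dk_\perp=0$, its density $(2\pi)^{-2}\int v\,dk$ equals $\rho$ at every point.

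We compare $n$ with the radial function $\tilde n=1_D+\sigma\phi(|k^2-1|/\delta)$. Both differ from $1_D$ only in an annulus of width $O(\delta)$, and the rectangles cover all but a fraction $O(\delta^{1/3})$ of it. Using the Lipschitz continuity of $\phi$ and $|g(n)-g(\tilde n)|^2\le|n-\tilde n|$, we find
$$\|n-\tilde n\|_1\le C\delta^{4/3},\qquad\|g(n)-g(\tilde n)\|_1\le C\delta^{7/6},\qquad\eta^2=\delta^2T(\phi)+O(\delta^{7/3}).$$

Replacing $\|v-v'\|^2$ by $G(\tilde n,\tilde n')$ in the integral (12) produces three errors.

(i) Pairs with $|q|<\delta^2$ contribute $O(\delta^2)$ in either version. Indeed, the $k$-integral is $O(|q|)$, since the discontinuities have bounded total length and $|\nabla n|,|\nabla\tilde n|\le C/\delta$ on an area $O(\delta)$.

(ii) For $|q|>\delta^2$, replacing $G(n,n')$ by $G(\tilde n,\tilde n')$ costs $O(\delta^{7/6}|\ln\delta|)$, by the two $L^1$ bounds.

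(iii) Equality holds in (13) unless $k$ and $k'$ both lie in the annulus and belong to different rectangles or have opposite signs $s$. If such a pair has $\delta^2<|q|<\delta^{5/6}$, then $k$ lies within $\delta^{5/6}$ of a line $|k_\perp|=w/2$ or $|k_\perp|=w$. These $k$ fill an area $O(L\delta^{11/6})=O(\delta^{7/6})$, and the $q$-integral adds a factor $|\ln\delta|$. Pairs in the annulus with $|q|>\delta^{5/6}$ contribute $O(\delta^2/\delta^{5/6})$, because the annulus meets any disc of radius $r$ in an area $O(\delta r)$.

With (16) and (17) this gives $4S=\delta J(\phi)+O(\delta^{7/6}|\ln\delta|)$. By (9), for every $f$,
$$e(\gamma_\delta)-e_{FS}=\delta^2T(\phi)+f^2\delta J(\phi)+O\big(\delta^{7/3}+|f|\delta^{7/4}+f^2\delta^{7/6}|\ln\delta|\big). \tag{22}$$

Choose $\phi$ with $J(\phi)<0$. For every fixed $f\neq0$ the right side is negative at all small $\delta$, while $\gamma_\delta\to P$ in the sense that $\int(1+k^2)m\to0$. Hence **the Fermi sea is not even a local minimum of the H-F energy**.

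Taking $\delta=\epsilon\min(1,f^2)$ with a small fixed $\epsilon$ gives a gain of order $\min(f^2,f^4)$. The reverse estimate follows from (21) for small $|f|$, and from $e_0\ge0$ otherwise. Thus there are constants $c,C>0$ such that, **for all $f$**,
$$c\,\min(f^2,f^4)\le e_{FS}-e_0(f)\le C\min(f^2,f^4). \tag{23}$$
Taking instead $\delta=f^2$ and $\phi$ nearly optimal in (19), we match (21). **The ground-state energy at zero effective field is therefore**
$$e_0(f)=\frac12+\frac32f^2-c_*f^4+o(f^4),\qquad f\to0. \tag{24}$$

By (21), all zero-field determinants within $o(f^4)$ of this minimum have excess kinetic energy $c_*f^4+o(f^4)$. They must also break translation symmetry. For a translation-invariant determinant $v$ is an indicator function, so $S\ge0$ by the Riesz rearrangement inequality, and (9) limits the gain to $O(|f|^{9/2})$.

Finally we let the density vary and consider a Wigner crystal, the familiar competitor of the liquid at small filling [14]. Take the triangular lattice of density $\rho$. Its spacing $\ell$ satisfies $4/\ell^2=\sqrt3/2\pi$, and from now on we measure lengths in units of $\ell$.

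On each site we put a real orbital whose square is proportional to $(1-y)_+^\beta$. Here $y=4|u|^2$, $u$ is the displacement from the site, and $\beta>1$. The supports are disjoint, so the displacements are independent random variables. The term linear in $f$ vanishes because the orbitals are real. Evaluating the kinetic energy gives
$$e=\frac{\sqrt3}{2\pi}\left[\frac{\beta(\beta+1)}{\beta-1}+f^2\,\mathbb E|a|^2\right]. \tag{25}$$

We use complex coordinates and write $M_j=\mathbb E|u|^{2j}$, $Z_j=\sum_{R\ne0}|R|^{-j}$ and $G_j=\sum_{R\ne0}R^{-j}$, with sums over lattice sites. In particular
$$M_1=\frac1{4(\beta+2)},\qquad M_2=\frac1{8(\beta+2)(\beta+3)}.$$

By Newton's theorem the other orbitals act on average as point fluxes. The periodic field of the neutralized triangular lattice is $\zeta(u)-(2\pi/\sqrt3)\bar u$, where $\zeta$ is the Weierstrass function. After we remove the self-field $1/u$, the mean of $a$ at fixed $u$ has modulus
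$$\Big|\frac{2\pi}{\sqrt3}\bar u+\sum_{l\ge1}G_{6l}u^{6l-1}\Big|.$$
The site $R$, with displacement $u'$, adds the variance $\mathbb E|R+u'-u|^{-2}-\mathbb E|R-u|^{-2}$. Expanding in $1/R$ and averaging over angles, we obtain
$$\mathbb E|a|^2=AM_1+\sum_{l\ge1}|G_{6l}|^2M_{6l-1}+\sum_{j\ge2}Z_{2j+2}\big(\mathbb E|u-u'|^{2j}-M_j\big),\qquad A=\frac{4\pi^2}3+Z_4 .$$

In these sums $|G_{6l}|\le Z_6$, $Z_{2j+2}\le Z_6$ and $M_{j+1}\le M_j/4$, and every bracket is nonnegative. Also $1-|u-u'|^2\ge1-\frac12(y+y')\ge\sqrt{(1-y)(1-y')}$. Summing the geometric series gives
$$\mathbb E|a|^2\le AM_1+\frac{Z_6^2M_2}{63}+Z_6\left(\mathbb E\frac{|u-u'|^4}{\sqrt{(1-y)(1-y')}}-M_2\right). \tag{26}$$
The last expectation equals $\big(\frac{\beta+1}{\beta+1/2}\big)^2(2M_2+4M_1^2)$, with these two moments evaluated at $\beta-\frac12$.

The classical formula $Z_{2s}=6\zeta_{\rm Riem}(s)L(s,\chi_{-3})$ gives $Z_4<7.7112$ and $Z_6<6.376$, so $A<20.871$. For $\beta=5/2$ we have $M_1=1/18$ and $M_2=1/198$, and the expectation in (26) is $49/1280$. Hence $\mathbb E|a|^2<1.375$, and
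$$e_{HF}(f)\le1.61+0.38f^2 . \tag{27}$$
This is below $e_{FS}$ for all $|f|\ge1$, including half filling.

For large $\beta$ the right side of (26) is $A/(4\beta)+O(\beta^{-2})$. The choice $\beta=|f|\sqrt A/2$ gives
$$e_{HF}(f)\le\frac{\sqrt{3A}}{2\pi}|f|+O(1)\le1.26\,|f|+O(1). \tag{28}$$
For integer $f$ the exact ground-state energy of (1) is that of the lowest Landau level, $\hbar\omega_c/2=|f|$ per particle. At large $f$ the Fermi sea overestimates it by a factor close to $3|f|/2$. The H-F minimum overestimates it asymptotically by at most 26%.

## 3. Conclusions

For no nonzero flux is the Fermi sea the H-F ground state of the composite fermion metal. The logarithmic exchange that causes the infinite jump of its single-particle energy also makes it unstable to $2p_F$ waves of constant density. At zero effective field the gain has exact order $\min(f^2,f^4)E_F$, and at small $f$ it is asymptotic to $c_*f^4E_F$, with $c_*$ given by (19). At the physical fillings a crystal also lies below the sea, and it reduces the growth of the energy from quadratic to linear in $f$.

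Our lower bounds assume zero effective field. For determinants of varying density we have proved upper bounds only, and we leave open whether (24) also holds for $e_{HF}$. All these results concern the H-F approximation. Correlations screen the logarithmic interaction [2], so the results do not imply that the physical half-filled Landau level is ordered.
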